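\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\maA}{\mathcal A}
\newcommand{\maC}{\mathcal C}
\newcommand{\maD}{\mathcal D}
\newcommand{\maE}{\mathcal E}
\newcommand{\maI}{\mathcal I}
\newcommand{\maJ}{\mathcal J}
\newcommand{\maM}{\mathcal M}
\newcommand{\maN}{\mathcal N}
\newcommand{\maO}{\mathcal O}
\newcommand{\maP}{\mathcal P}
\newcommand{\maR}{\mathcal R}
\newcommand{\maS}{\mathcal S}
\newcommand{\maU}{\mathcal U}
\newcommand{\gp}{\Gamma}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
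\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Equivariant residues for arbitrary groups]
{Equivariant non-commutative residues for arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an arbitrary group $\gp$ act on the algebra $\maA(M)$ of complete
symbols of a closed manifold, by diffeomorphisms or by Fourier integral
operators. We identify the traces on $\maA(M)\rtimes\gp$ with
functionals on twisted de Rham cohomology groups. No hypothesis on the
fixed point sets and no continuity is assumed. For a class of actions
that contains all real analytic and all isometric ones, we show that the
traces are exactly the periods over certain cycles in the complexified
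cotangent bundle. Each conjugacy class then carries a finite dimensional
space of traces, and every trace is continuous. This extends Dave's
theorem on finite groups. For diffeomorphisms of this kind the zeta
functions have poles of order at most $\dim M$, and this bound is
attained. As an application we count the traces at degenerate fixed
points. A single fixed point can carry arbitrarily many.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$, and let
$\maA(M)$ be the algebra of classical pseudodifferential operators of
integer order modulo the smoothing ones. For $n\geq2$ every trace on
$\maA(M)$ is a multiple of the non-commutative residue of Wodzicki
\cite{Wodzicki} and Guillemin \cite{Guillemin}. The number of traces is a
topological invariant: it is the top Betti number of $S^*M\times S^1$
\cite{Br-Gz}.

Dave \cite{Dave,DaveHom} extended this picture to the cross product
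$\maA(M)\rtimes\gp$ by a finite group of diffeomorphisms. He showed that
the functions $\Tr(D^{-z}Ag)$ are meromorphic with simple poles and that
their residues at $z=0$ define traces. If the fixed point sets in $S^*M$
are connected or empty, these residues span all the traces.

Residue traces have also been constructed for transformations of infinite
order. Guillemin \cite{GuilleminFIO} treats algebras of Fourier integral
operators under a clean intersection hypothesis (see also
\cite{HartungScott}). Perrot \cite{Perrot} allows non-isometric actions
whose fixed point sets are non-degenerate submanifolds. Savin and Schrohe
\cite{SavinSchrohe} treat affine unitary transformations and Shubin
operators on $\RR^n$. An element of infinite order, however, may have a
singular and degenerate fixed point set. We know of no earlier
determination of the traces in that case.

Here we determine the traces for an arbitrary group. They form a product,
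over the conjugacy classes $\ip g$, of the vectors in a space $T_g$ that
are invariant under the centralizer $\gp_g$. For a diffeomorphism $g$ the
space $T_g$ is governed by the function
\[
 F(x,\eta)=\ip{\eta,\exp_x^{-1}(g^{-1}x)}
\]
near the set $\Sigma\subset S^*M$ of covectors fixed by $g$. For every
smooth $g$ we prove that $T_g$ is the dual of the top cohomology of the
differential $d+i\,dF\wedge$, acting on forms with complete symbols as
coefficients (Theorem \ref{deRham}).

Our main result, Theorem \ref{main}, computes this space when $g$ is real
analytic. Write $F=\lambda f$, where $\lambda=|\eta|$ and $f$ is a
function on $S^*M$. Let $V$ be a small neighborhood of $\Sigma$ in a
complexification of $S^*M$. Then
\begin{equation}\label{intro}
 T_g\simeq H_{2n}\big(V\times\CC^*,\{\lambda f=i\};\CC\big).
\end{equation}
The trace attached to a cycle is the integral of $e^{iF}$ times the
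symbol over that cycle, prolonged to infinity. For $g=e$ the cycle is
$S^*M\times S^1$ and one finds the Wodzicki residue. Formula
\eqref{intro} also applies to smooth diffeomorphisms with clean fixed
point sets, and hence to finite groups and to all groups of isometries.
It further applies to smooth fixed points of finite multiplicity and,
with a complex valued $F$, to all analytic homogeneous canonical
transformations.

Two features of the finite case do not survive. The zeta function of an
analytic diffeomorphism is still meromorphic, but its pole at zero can
have order $n$, and this is the highest possible order. Moreover the
leading coefficient at this pole no longer accounts for all the traces.
Near a fixed point on a surface, let
$g^{-1}(x_1,x_2)=(x_1+x_1^a,x_2+x_2^b)$ with $a,b\geq 2$. The fixed
covectors over this point form one circle, and yet they carry exactly
$4(\gcd(a,b)-1)$ independent elements of $T_g$. For general smooth
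actions we obtain only the de Rham description. We show by examples that
finite dimensionality and meromorphic continuation both fail in that
generality.

The link between oscillatory integrals and vanishing cycles goes back to
Malgrange \cite{Malgrange} and Pham \cite{Pham}. The formal twisted de
Rham complex with holomorphic coefficients was computed by Sabbah and
Saito \cite{SabbahSaito}. The closest relative of \eqref{intro} is the
theorem of Gunningham and Safronov \cite{GS}, which expresses the tensor
product of two quantized holomorphic Lagrangians by vanishing cycles. Our
symbols are only smooth and live on the real cotangent bundle. We pass to
the complex domain by a comparison theorem of Kashiwara and Schapira
\cite{Kashiwara,KS}, and we work with the global phase functions of
Laptev, Safarov and Vassiliev \cite{LSV}. The continuation of the zeta
functions uses the method of Atiyah \cite{Atiyah} and Bernstein and
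Gelfand \cite{BG}.

We start by computing the space of commutators in terms of amplitudes.
Next we integrate out the radial variable, which leads to \eqref{intro}.
We then turn to the zeta functions, and we end by counting the traces at
clean and at degenerate fixed points.

\section{Local description of the traces}\label{section-local}

A trace is a linear functional that vanishes on commutators. It is not
assumed to be continuous. Let a group $\gp$ act on $\maA=\maA(M)$ by
automorphisms of the form $g(A)=U_gAU_g^{-1}$. Here $U_g$ is an elliptic
classical Fourier integral operator of order zero, associated with a
homogeneous canonical transformation $\chi_g$ of $T^*M\setminus0$. For an
action by diffeomorphisms we take $U_g\psi=\psi\circ g^{-1}$, and
$\chi_g$ is the cotangent lift of $g$. The cross product consists of the
finite sums $\sum A_gg$, with $Ag\cdot Bh=A\,g(B)\,gh$.

For a homogeneous canonical transformation $\chi$, let $\maI(\chi)$ be the
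$\maA$-bimodule of the associated classical Fourier integral operators of
integer order, modulo smoothing operators. We put
\[
 H(\chi)=\maI(\chi)/[\maA,\maI(\chi)],\qquad T(\chi)=H(\chi)^*,
 \qquad T_g=T(\chi_g),
\]
where the span of the commutators and the dual are algebraic. We have
$\maI(\chi_g)=\maA U_g$. An element $h$ of the centralizer $\gp_g$ acts
on this space by $AU_g\mapsto h(A)U_g$, and hence acts on $T_g$.

\begin{lem}\label{classes}
The space of traces on $\maA\rtimes\gp$ is isomorphic to
$\prod_{\ip g}T_g^{\gp_g}$. The component of a trace $\tau$ at $g$ is the
functional $AU_g\mapsto\tau(Ag)$.
\end{lem}

\begin{proof}
Since $[bb',c]=[b,b'c]+[b',cb]$, it is enough to test commutators with the
generators $B\in\maA$ and $h\in\gp$. The commutator
$[B,Ag]=(BA-A\,g(B))g$ corresponds to $[B,AU_g]$. Commutators with $h$
give the condition $\tau(h(A)\,hgh^{-1})=\tau(Ag)$.
\end{proof}

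Fix $\chi$ and write $\chi(y,\eta)=(x^*,\xi^*)$. Let $\Sigma\subset S^*M$
be the compact set of rays of covectors fixed by $\chi$. Choose a
Riemannian metric and a small $\varepsilon>0$. In
$M\times(T^*M\setminus0)$ consider
\[
 C=\{x=x^*(y,\eta)\},\qquad
 \maU=\{\dist(x,x^*(y,\eta))<\varepsilon\}.
\]
A \emph{phase} for $\chi$ is a smooth function $\varphi(x,y,\eta)$ on
$\maU$, homogeneous of degree one, such that
$\operatorname{Im}\varphi\geq0$ and
\[
 \varphi=0,\qquad \varphi_x=\xi^*,\qquad\det\varphi_{x\eta}\neq0
 \qquad\text{on }C.
\]
One can always take
\begin{equation}\label{complexphase}
 \varphi=\ip{\xi^*,\exp_{x^*}^{-1}x}+\tfrac i2|\eta|\dist(x,x^*)^2,
\end{equation}
see \cite{LSV}. For a diffeomorphism $g$ we use instead the real phase
\begin{equation}\label{realphase}
 \varphi=\ip{\eta,\exp_y^{-1}(g^{-1}x)}.
\end{equation}
As $\xi^*dx^*=\eta\,dy$, every phase has $\varphi_\eta=0$ and
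$\varphi_y=-\eta$ on $C$. We take $\varepsilon$ so small that
$\varphi_\eta$ vanishes only on $C$. Its components generate the ideal of
smooth functions vanishing on $C$.

A \emph{formal symbol} on a cone is a formal series $\sum_{k\leq m}b_k$ of
smooth functions, with $b_k$ homogeneous of degree $k\in\ZZ$. An
\emph{amplitude} is a formal symbol on $\maU$ whose terms are supported in
a common set that is compact modulo dilations. After asymptotic summation
an amplitude $b$ defines, modulo smoothing operators,
\[
 \Phi_b\psi(x)=(2\pi)^{-n}\int e^{i\varphi(x,y,\eta)}
 b(x,y,\eta)\psi(y)\,dy\,d\eta ,
\]
where $dy\,d\eta$ is the symplectic volume. Fix an amplitude $\theta$,
homogeneous of degree zero and equal to $1$ near $C$. We need the
following result from \cite{LSV}.

\begin{theo}[Laptev, Safarov, Vassiliev]\label{LSV}
The operator $\Phi_b$ belongs to $\maI(\chi)$. Its principal symbol is the
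leading term of $b|_C$ times a nowhere vanishing factor. The map
$a\mapsto\Phi_{\theta a}$ is a bijection from the formal symbols
$a(y,\eta)$ on $T^*M\setminus0$ onto $\maI(\chi)$, and the support of $a$
corresponds to the microsupport of $\Phi_{\theta a}$.
\end{theo}

We now restrict to the diagonal. Put
\[
 N=\{(x,\eta)\in S^*M:(x,x,\eta)\in\maU\},\qquad
 F(x,\eta)=\varphi(x,x,\eta).
\]
The equation $dF=0$ means $\varphi_\eta=0$ and $\varphi_x+\varphi_y=0$,
that is, $x^*=x$ and $\xi^*=\eta$. So the critical set of $F$ is the cone
over $\Sigma$, and $F$ vanishes there. Let $\maC^q$ be the sheaf on $N$ of
formal series $\sum_{k\leq m}\omega_k$, where $\omega_k$ is a smooth
$q$-form on the cone, homogeneous of degree $k$, and $m$ is locally
bounded. These sheaves are fine, and they form a complex with differential
\[
 d_F=d+i\,dF\wedge{}.
\]
We write $\maC_c(N)$ for the sections with compact support and
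$\maC(\Sigma)$ for the germs of sections along $\Sigma$.

\begin{lem}\label{localize}
On $N\setminus\Sigma$ the complex $\maC$ has a contracting homotopy that
does not enlarge supports. Hence $\maC_c(N)\to\maC(\Sigma)$ is a
quasi-isomorphism.
\end{lem}

\begin{proof}
Off $\Sigma$ choose a complex vector field $\Xi$, homogeneous of degree
$-1$, with $\Xi F=1$. Then
$d_F\iota_\Xi+\iota_\Xi d_F=i+\mathcal L_\Xi$. This operator commutes with
$d_F$. It is inverted by a Neumann series, because $\mathcal L_\Xi$ lowers
the degree of homogeneity. The homotopy is
$\iota_\Xi(i+\mathcal L_\Xi)^{-1}$. Finally, the map
$\maC_c(N)\to\maC(\Sigma)$ is onto with kernel
$\maC_c(N\setminus\Sigma)$.
\end{proof}

For a vector field $c=\sum c_j\partial_{\eta_j}$ whose coefficients are
amplitudes, put
$\delta c=\sum_j(\partial_{\eta_j}+i\varphi_{\eta_j})c_j$. This does not
depend on the coordinates on $M$.

\begin{lem}\label{trivial}
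We have $\Phi_b=0$ in $\maI(\chi)$ if and only if $b=\delta c$ for some
$c$.
\end{lem}

\begin{proof}
Integration by parts gives $\Phi_{\delta c}=0$. For any $b$, the amplitude
$b-\theta\,b|_C$ vanishes on $C$. It therefore equals
$i\sum\varphi_{\eta_j}c_j$ with $c_j$ of the same order as $b$, and
\[
 b=\theta\,b|_C+\delta c-\sum\partial_{\eta_j}c_j .
\]
The last term has order one less than $b$. Repeat the construction on it,
keeping all supports in a fixed tube $\dist(x,x^*)\leq\varepsilon'$ with
$\varepsilon'<\varepsilon$. Summing the resulting formal series gives
$b=\theta a+\delta c$ with $a=a(y,\eta)$. If $\Phi_b=0$, then $a=0$ by
Theorem \ref{LSV}.
\end{proof}

To an amplitude $b$ we attach the form
\[
 r(b)=b(x,x,\eta)\,dx\,d\eta\in\maC_c^{2n}(N).
\]
Let $\maN\subset\maI(\chi)$ be the span of the commutators of elements of
$\maI(\chi)$ with functions and with vector fields on $M$.

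\begin{lem}\label{firstorder}
The rule $\Phi_b\mapsto[r(b)]$ defines an isomorphism
$\maI(\chi)/\maN\to H^{2n}(\maC_c(N))$.
\end{lem}

\begin{proof}
For a function $\psi$, the operator $[\psi,\Phi_b]$ has the amplitude
$(\psi(x)-\psi(y))b$. For a vector field $X$, let $\tilde X$ be its
cotangent lift, and let $X^\sharp$ be the sum of $X$ acting in $x$ and
$\tilde X$ acting in $(y,\eta)$. Since $\tilde X$ preserves the symplectic
volume, $[X,\Phi_b]$ has the amplitude
$\delta_Xb=X^\sharp b+i(X^\sharp\varphi)b$. Let $\maS$ be the space of
amplitudes, and let $\maS_0$ be the span of those of the three types
\[
 (\psi(x)-\psi(y))b,\qquad \delta c,\qquad \delta_Xb .
\]
By Theorem \ref{LSV} and Lemma \ref{trivial} we have
$\maI(\chi)/\maN\simeq\maS/\maS_0$.

The map $r:\maS\to\maC^{2n}_c(N)$ is onto. By Taylor's formula and a
partition of unity, its kernel is spanned by the amplitudes of the first
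type. The vector fields $c$ and $X^\sharp$ are tangent to $\{x=y\}$, so
\[
 r(\delta c)=d_F\big(\iota_{c}\,dx\,d\eta\big),\qquad
 r(\delta_Xb)=d_F\big(\iota_{\tilde X}\,r(b)\big).
\]
The vertical vector fields and the lifts of finitely many vector fields on
$M$ span the tangent bundle of $T^*M$. Hence the forms
$\iota_c\,dx\,d\eta$ and $\iota_{\tilde X}r(b)$ span $\maC^{2n-1}_c(N)$,
and $r(\maS_0)$ is the space of exact forms.
\end{proof}

\begin{theo}\label{deRham}
For every homogeneous canonical transformation $\chi$, the rule
$\Phi_b\mapsto[r(b)]$ defines isomorphisms
\[
 H(\chi)\simeq H^{2n}(\maC_c(N),d_F)\simeq H^{2n}(\maC(\Sigma),d_F).
\]
\end{theo}

\begin{proof}
By Lemmas \ref{localize} and \ref{firstorder} we must show that
$[B,\Phi]\in\maN$ for all $B\in\maA$ and $\Phi\in\maI(\chi)$. If the
microsupport of $\Phi$ misses $\Sigma$, then $[B,\Phi]=\Phi_{\theta a}$
with $a=0$ near $\Sigma$, and the same two lemmas give the claim. By a
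partition of unity we may therefore assume that $\Phi$ is microsupported
close to a point $(x_0,\xi_0)$ of $\Sigma$.

Choose coordinates at $x_0$. The wave front set of the kernel $K(x,y)$ of
$\Phi$ is close to the ray through $(x_0,x_0;\xi_0,-\xi_0)$. Use the
variables $t=x-y$ and $y$, with dual variables $\xi$ and $\sigma$. Then
$WF(K)$ lies in a small cone $\Lambda$ that is star shaped in $(t,\sigma)$
and on which $|\sigma|<|\xi|/2$. The kernel of $[B,\Phi]$ is
$(B_x-B^t_y)K$. Neither $\xi$ nor $\sigma-\xi$ vanishes on $\Lambda$. So
microlocally in $\Lambda$ the operator $B_x-B_y^t$ is a classical
pseudodifferential operator in all the variables (compare
\cite[Theorem 18.1.35]{Hormander}). If $\beta$ and $\beta^t$ are the
symbols of $B$ and of its transpose, its symbol is
\[
 p(t,y,\xi,\sigma)=\beta(y+t,\xi)-\beta^t(y,\sigma-\xi).
\]

We claim that, with $D_{y_j}=-i\partial_{y_j}$ taken at fixed $t$,
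\begin{equation}\label{ideal}
 p=\sum_jt_jq_j+\sum_j(\sigma_j+D_{y_j})q'_j
\end{equation}
for some formal symbols $q_j,q_j'$ on $\Lambda$. By Taylor's formula any
formal symbol $q$ equals $q|_{t=\sigma=0}+\sum t_jq_j+\sum\sigma_jq_j'$.
Modulo expressions of the form \eqref{ideal}, the last sum can be replaced
by $-\sum D_{y_j}q'_j$, which has lower order than $q$. By iteration, $q$
is congruent to a formal symbol in $(y,\xi)$ alone. The map
\[
 \rho(q)=\sum_\alpha\frac1{\alpha!}(-D_y)^\alpha\partial_\sigma^\alpha
 q\big|_{t=\sigma=0}
\]
fixes such symbols and kills the right hand side of \eqref{ideal}. Thus
$q$ is congruent to $\rho(q)$. The formula for the symbol of a transpose
gives $\rho(p)=\beta-(\beta^t)^t=0$, which proves the claim.

Let $Q_j$ and $Q'_j$ have the symbols $q_j$ and $q'_j$ near $WF(K)$. In
the original variables, \eqref{ideal} says that
\[
 (B_x-B_y^t)K=\sum_j(x_j-y_j)Q_jK+\sum_j(D_{x_j}+D_{y_j})Q_j'K
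\]
modulo smooth kernels. Classical pseudodifferential operators preserve
classical Lagrangian distributions. Hence $Q_jK$ and $Q'_jK$ are the
kernels of some $\Psi_j,\Psi'_j\in\maI(\chi)$, microsupported inside the
chart. After cutting off $x_j$ and $D_{x_j}$ we obtain
$[B,\Phi]=\sum[x_j,\Psi_j]+\sum[D_{x_j},\Psi_j']\in\maN$.
\end{proof}

For a diffeomorphism $g$ with fixed point set $M^g$ we have
\[
 F(x,\eta)=\ip{\eta,u(x)},\qquad u(x)=\exp_x^{-1}(g^{-1}x).
\]

\begin{cor}\label{invariance}
The space $T_g$ depends only on the germ along $M^g$ of the bundle $TM$
with its section $u$, up to smooth bundle isomorphisms covering
diffeomorphisms.
\end{cor}

\begin{proof}
Such an isomorphism induces a homogeneous diffeomorphism of the dual
bundles that preserves $F$. It therefore identifies the complexes
$\maC(\Sigma)$.
\end{proof}

\begin{remark}\label{pieces}
If $\Sigma$ is a finite disjoint union of closed subsets, then
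$\maC(\Sigma)$ and $T(\chi)$ split accordingly. The arguments of the next
section apply to each summand separately.
\end{remark}

\section{Traces as periods of vanishing cycles}\label{section-periods}

\begin{definition}
We say that $\chi$ is of \emph{analytic type} if, for some phase, a
homogeneous diffeomorphism identifies a conic neighborhood of $\Sigma$ with
$N'\times\RR_+$ in such a way that $N'$ is a real analytic manifold and
$F(p,\lambda)=\lambda f(p)$ with $f:N'\to\CC$ analytic. We call a
diffeomorphism $g$ \emph{tame} if the pair $(TM,u)$ is, near $M^g$,
smoothly isomorphic to a real analytic vector bundle with an analytic
section.
\end{definition}

The phase \eqref{complexphase} for an analytic metric shows that every
analytic $\chi$ is of analytic type. So is the lift of every tame
diffeomorphism, as one sees by choosing an analytic fibre metric. Such
metrics exist by \cite{Grauert}. We call $g$ \emph{clean} if $M^g$ is a
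submanifold with tangent spaces $\ker(1-dg)$. Isometries are clean, and
hence so are diffeomorphisms of finite order. A fixed point has
\emph{finite multiplicity} if the components of $u$ generate an ideal of
finite codimension in the ring of smooth germs at that point.

\begin{lem}\label{tame}
A diffeomorphism is tame if it is analytic, or clean, or has only fixed
points of finite multiplicity.
\end{lem}

\begin{proof}
The first case is clear. In the second, identify a tubular neighborhood of
$M^g$ with the normal bundle $\pi:\nu\to M^g$. Taylor's formula gives
$u(v)=L(v)v$, where $L:\pi^*\nu\to TM$ is injective near the zero section.
So $(TM,u)$ is isomorphic to $\pi^*(\nu\oplus E)$ with the section
$(v,0)$, for some bundle $E$ on $M^g$. Closed manifolds and vector bundles
over them admit analytic structures. In the third case the ideal of $u$
contains a power $\mathfrak m^k$ of the maximal ideal. The Taylor
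polynomial of $u$ of degree $k$ then equals $(1+B)u$, for a smooth matrix
$B$ that vanishes at the fixed point.
\end{proof}

Let $\chi$ be of analytic type, and write $N$ for $N'$. Extend $f$
holomorphically to a complexification $N_\CC$, and let $Y\subset N_\CC$ be
its zero set. For an open neighborhood $V$ of $\Sigma$ in $N_\CC$ put
\[
 W=V\times\CC^*,\qquad
 W_1=\{(p,\lambda)\in W:\lambda f(p)=i\}\simeq V\setminus Y .
\]
Triangulate $N_\CC$ so that the analytic sets $\Sigma\subset Y$ are
subcomplexes \cite{Lojasiewicz}. The open regular neighborhoods $V$ of
$\Sigma$ form a basis of neighborhoods. For them $V$ and $V\setminus Y$
have finite homotopy type, and shrinking $V$ induces homotopy equivalences
of both. We write $H_{2n}(W,W_1)$ for the homology with complex
coefficients formed with such a $V$. It is finite dimensional, and its dual
is $\varinjlim_VH^{2n}(W,W_1)$.

Let $c$ be a smooth chain in $W$ with boundary in $W_1$. We prolong it to a
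cycle $\hat c$ by adding the image of $[1,\infty)\times\partial c$ under
\[
 \pi(s,(p,\lambda))=(p,s\lambda).
\]
On the added part $e^{iF}=e^{-s}$. Let $\maP$ be the complex of sheaves of
forms in $(p,\lambda)$ that are holomorphic in $p\in N_\CC$ and Laurent
polynomials in $\lambda$, with differential $d_F$. Its restriction to $N$
is a subcomplex of $\maC$. Given $\omega\in\maP^{2n}(\Sigma)$ and a class
in $H_{2n}(W,W_1)$, we represent the class over a neighborhood $V$ on which
$\omega$ is defined. The period $\int_{\hat c}e^{iF}\omega$ then converges.

\begin{theo}\label{main}
Let $\chi$ be of analytic type.
\begin{enumerate}
\item For each $c\in H_{2n}(W,W_1)$ there is a unique $\tau_c\in T(\chi)$
such that
\[
 \tau_c(\Phi_b)=\int_{\hat c}e^{iF}\,b(x,x,\eta)\,dx\,d\eta
\]
whenever the germ of $r(b)$ along $\Sigma$ belongs to $\maP(\Sigma)$.
\item The map $c\mapsto\tau_c$ is an isomorphism
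$H_{2n}(W,W_1)\to T(\chi)$.
\item Every $\tau\in T(\chi)$ is continuous. On amplitudes of order at most
$m$, it is obtained by applying distributions supported in $\Sigma$ to
finitely many homogeneous terms of $r(b)$.
\end{enumerate}
In particular, if every $\chi_g$ is of analytic type, with associated pair
$(W^g,W_1^g)$, then the space of traces on $\maA(M)\rtimes\gp$ is
\[
 \prod_{\ip g}H_{2n}(W^g,W^g_1)^{\gp_g}.
\]
\end{theo}

The action of $\gp_g$ here is the one on $T_g$. For analytic
diffeomorphisms we describe it geometrically in Proposition
\ref{centralizer}.

The proof rests on the following known results. Let $\Omega$ denote
holomorphic forms on $N_\CC$ and $\maE$ smooth forms on $N$. Put
$Z=Y\cap N$, and let $\maJ\subset\maE$ consist of the forms that vanish to
infinite order on $Z$.

\begin{theo}\label{known}
Suppose that $f$ does not vanish identically on any component of $N$.
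\begin{itemize}
\item[(a)] The map $\Omega[1/f]|_N\to\maE[1/f]$ is a quasi-isomorphism.
\item[(b)] The map $\Omega[1/f]\to j_*j^{-1}\Omega$ is a quasi-isomorphism,
where $j$ is the inclusion of $N_\CC\setminus Y$.
\item[(c)] The complex $\maE/\maJ$ is a resolution of the constant sheaf on
$Z$.
\item[(d)] A section of $\maJ$ is divisible in $\maE$ by every power of
$f$.
\end{itemize}
\end{theo}

Part (b) is Grothendieck's theorem \cite{Grothendieck}. Part (c) is the de
Rham theorem for Whitney functions on a subanalytic set \cite{BP}. Part (d)
follows from the \L ojasiewicz inequality for $|f|^2$, see
\cite[Chapter IV]{Ideals}. For (a) we use
\cite[Theorem 5.10 and Corollary 6.2]{KS}, which builds on
\cite{Kashiwara}: if $\maM$ is a regular holonomic $\maD$-module on
$N_\CC$, then
\[
 R\mathcal Hom_\maD(\maM,\maO)|_N\longrightarrow
 R\mathcal Hom_\maD(\maM,C^\infty_N)
\]
is an isomorphism. Take for $\maM$ the dual of the regular holonomic module
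$\maO[1/f]$. As $\maO[1/f]$ is flat over $\maO$, the two sides are then the
two de Rham complexes in (a).

In the next three lemmas we keep the hypothesis of Theorem \ref{known}, so
that multiplication by $f$ is injective on forms. Let $\maP^+\subset\maP$
and $\maC^+\subset\maC$ be the subcomplexes of forms
$\alpha+d\lambda\wedge\beta$ in which $\alpha$ and $\beta$, forms in the
variable $p$, are polynomials in $\lambda$. With
$\beta=\sum\beta_k\lambda^k$ we define
\[
 I(\alpha+d\lambda\wedge\beta)=\sum_{k\geq0}k!\,(i/f)^{k+1}\beta_k,\qquad
 R(\alpha+d\lambda\wedge\beta)=\sum_{k\geq1}
 \frac{(if)^{k-1}}{(k-1)!}\,\beta_{-k}.
\]
We use $I$ on the polynomial subcomplexes, where it is the integral of
$e^{i\lambda f}\beta\,d\lambda$ over a ray. We use $R$ on the quotients,
where it is the residue of the same form at $\lambda=0$.

\begin{lem}\label{fibre}
The following maps are well defined quasi-isomorphisms:
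\begin{align*}
 I&:\maP^+\to(\Omega[1/f]/\Omega)[-1], &
 R&:\maP/\maP^+\to\Omega[-1],\\
 I&:\maC^+\to(\maE[1/f]/\maE)[-1], &
 R&:\maC/\maC^+\to(\maE/\maJ)[-1].
\end{align*}
Those in the first line remain so for germs of sections along $\Sigma$.
\end{lem}

\begin{proof}
Put $\nabla=\partial_\lambda+if$ and $d'=d_p+i\lambda\,df\wedge{}$. Then
\[
 d_F(\alpha+d\lambda\wedge\beta)
 =d'\alpha+d\lambda\wedge(\nabla\alpha-d'\beta).
\]
Viewed as maps of $\beta$, both $I$ and $R$ carry $d'$ to $d$, and they are
onto. So it suffices to show, in each of the four cases, that $\nabla$ is
injective and that its image is the kernel of the map in question.

On polynomials $\nabla$ is injective, as one sees from the leading
coefficient. We have $I\nabla(\gamma\lambda^k)=0$ for $k\geq1$, and
$I\nabla\gamma=-\gamma$ has no pole. Conversely, let $\beta$ have degree
$k$ and let $I\beta$ have no pole. Multiplying $I\beta$ by $f^k$ shows that
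$\beta_k=if\gamma$ for some $\gamma$. Then $\beta-\nabla(\gamma\lambda^k)$
has lower degree, and we conclude by induction.

On the quotients, let $S_k$ be the sum of the first $k$ terms of $R\beta$.
The equation $\nabla\gamma=\beta$ reads
$if\gamma_{-k}-(k-1)\gamma_{-k+1}=\beta_{-k}$ for $k\geq1$. This is
equivalent to
\begin{equation}\label{partial}
 S_k=\frac{(if)^k}{(k-1)!}\,\gamma_{-k},\qquad k\geq1 .
\end{equation}
Hence $\nabla$ is injective. For Laurent polynomials, \eqref{partial} with
$k$ large gives $R\beta=0$. Conversely, if $R\beta=0$, then $-S_k$ is the
sum of the remaining terms. It is divisible by $f^k$ and vanishes for large
$k$, so \eqref{partial} defines a Laurent polynomial $\gamma$. These
arguments use only the injectivity of $f$, and so apply to germs along
$\Sigma$ as well.

There remains $\maC/\maC^+$, where $R\beta=\sum s_j$ is an infinite series
with $s_j$ divisible by $f^{j-1}$. We sum it by Borel's method over a
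relatively compact open set. Let $\vartheta\in C_c^\infty(\CC)$ equal $1$
near $0$. If $k+l<j-1$, the $C^l$ norm of
$\vartheta(f/\epsilon)f^{-k}s_j$ is $O(\epsilon)$. Choose $\epsilon_j$ so
that all these norms are at most $2^{-j}$, and put
$S=\sum_j\vartheta(f/\epsilon_j)s_j$. Then $S$ is smooth and $S-S_k$ is
divisible by $f^k$ for every $k$. This property determines $S$ modulo
$\maJ$, and $R\beta$ is by definition its class. By Theorem
\ref{known}(d), $S$ lies in $\maJ$ if and only if $S_k$ is divisible by
$f^k$ for all $k$. That is exactly the condition for solving
\eqref{partial}.
\end{proof}

\begin{lem}\label{comparison}
The inclusion $\maP(\Sigma)\to\maC(\Sigma)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Consider the stalks at a point of $\Sigma\subset Z$. By Lemma \ref{fibre},
the map $\maP^+\to\maC^+$ corresponds to
$\Omega[1/f]/\Omega\to\maE[1/f]/\maE$. This is a quasi-isomorphism by
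Theorem \ref{known}(a) and the Poincar\'e lemma. The map of the quotients
corresponds to $\Omega\to\maE/\maJ$, a quasi-isomorphism by Theorem
\ref{known}(c). Hence $\maP|_\Sigma\to\maC|_\Sigma$ is a quasi-isomorphism
of complexes of sheaves.

The sheaves $\maC^q|_\Sigma$ are soft. The sheaves $\maP^q$ are direct sums
of coherent sheaves, and the compact set $\Sigma\subset N$ has a basis of
Stein neighborhoods in $N_\CC$ \cite{Grauert}. So both complexes consist of
acyclic sheaves on $\Sigma$, and we may pass to global sections.
\end{proof}

\begin{lem}\label{periods}
The periods $\int_{\hat c}e^{iF}\omega$ define a perfect pairing between
$H^{2n}(\maP(\Sigma))$ and $H_{2n}(W,W_1)$.
\end{lem}

\begin{proof}
Let $V$ run through the Stein neighborhoods of $\Sigma$. All spaces of
forms below are direct limits over $V$. Since $W$ and $W_1$ are Stein, the
complex
\[
 \maR^q=\Omega^q(W)\oplus\Omega^{q-1}(W_1),\qquad
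 (a,b)\mapsto(da,\ a|_{W_1}-db),
\]
computes $\varinjlim H^*(W,W_1)$. The pairing with a relative cycle $c$ is
$\int_ca-\int_{\partial c}b$. For a form $a$ on $W$ define a form on $W_1$
by
\[
 J_{s_0}^{s_1}a=\int_{s_0}^{s_1}\iota_{\partial_s}\pi^*a\,ds .
\]
By Cartan's formula,
$dJ_{s_0}^{s_1}a+J_{s_0}^{s_1}da=\pi^*a|_{s_1}-\pi^*a|_{s_0}$. Therefore
\[
 \Pi:\maP(\Sigma)\to\maR,\qquad
 \Pi\omega=\big(e^{iF}\omega,\,-J_1^\infty e^{iF}\omega\big),
\]
is a map of complexes, and $\Pi\omega$ pairs with $c$ to give the period.
We must show that $\Pi$ is a quasi-isomorphism.

Let $\maR^+\subset\maR$ be the subcomplex in which $a$ extends to
$V\times\CC$. It contains the image of $\maP^+(\Sigma)$. By the K\"unneth
formula, the residue at $\lambda=0$ is a quasi-isomorphism from
\[
 \maR/\maR^+=\Omega(V\times\CC^*)/\Omega(V\times\CC)
\]
to $\Omega(V)[-1]$. Its composite with $\Pi$ is $R$. By Lemma \ref{fibre},
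$\Pi$ is a quasi-isomorphism on the quotients.

Next, $(a,b)\mapsto J_0^1a-b$ is a surjective map of complexes
\[
 \maR^+\to\big(\Omega(V\setminus Y)/\Omega(V)\big)[-1].
\]
Its kernel consists of the pairs $(a,J_0^1a+b')$ with $b'\in\Omega(V)$. On
these the differential is $(a,b')\mapsto(da,a|_{\lambda=0}-db')$, so the
kernel computes $H^*(V\times\CC,V\times0)=0$. Thus this map is a
quasi-isomorphism. Its composite with $\Pi$ is $I$ followed by
\[
 \Omega(\Sigma)[1/f]/\Omega(\Sigma)\to\Omega(V\setminus Y)/\Omega(V).
\]
The last map is a quasi-isomorphism by Theorem \ref{known}(b), since the
sheaves there are acyclic on $\Sigma$. By Lemma \ref{fibre}, $\Pi$ is a
quasi-isomorphism on the subcomplexes as well. The five lemma completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On a component of $N$ where $f$ vanishes identically, $W_1$ is empty and
$d_F=d$. Cartan's formula for $\lambda\partial_\lambda$ then reduces $\maP$
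and $\maC$ to their parts of homogeneity zero. These are
$\Omega\oplus\Omega\,d\lambda/\lambda$ and
$\maE\oplus\maE\,d\lambda/\lambda$, and the conclusions of Lemmas
\ref{comparison} and \ref{periods} are the usual de Rham theorems. So these
conclusions hold in all cases. Together with Theorem \ref{deRham} they give
(1) and (2). Lemma \ref{classes} then gives the last assertion.

For (3), fix a compact neighborhood $N_0$ of $\Sigma$ in $N$. Let $E$ be
the space of sections of $\maC^{2n}$ with a given bound on the order and
with support in $N_0$. It is a Fr\'echet space, the product of the spaces
of its homogeneous terms. By Lemma \ref{localize}, an exact element of $E$
has a primitive supported in $N_0$. Let $B_l$ be the Fr\'echet space of
sections $\beta$ of $\maC^{2n-1}$ of order at most $l$, supported in $N_0$,
with $d_F\beta\in E$. By (2) the exact elements have a finite dimensional
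complement $G$ in $E$, and
\[
 E=\bigcup_l\,(G+d_FB_l).
\]
By the Baire and open mapping theorems, $G\times B_l\to E$ is onto and open
for some $l$. Hence the projection $E\to G$ is continuous, and so is
$\tau$. A continuous functional on a product involves only finitely many
factors. The resulting distributions are supported in $\Sigma$ by Lemma
\ref{localize}.
\end{proof}

\begin{cor}
If $\chi$ is of analytic type and $\dim\Sigma\leq2n-3$, then
$T(\chi)\simeq H_{2n-1}(V\setminus Y)$.
\end{cor}

\begin{proof}
The space $W$ retracts onto $\Sigma\times S^1$, so
$H_{2n}(W)=H_{2n-1}(W)=0$.
\end{proof}

\begin{prop}\label{centralizer}
Let $\gp$ act by analytic diffeomorphisms. Each $h\in\gp_g$ lifts, near
$\Sigma$, to an analytic bundle automorphism $\hat h$ of $T^*M$ that
preserves $F$, and $\tau_{\hat h_*c}(U_h\Phi U_h^{-1})=\tau_c(\Phi)$ for
all $\Phi\in\maI(\chi_g)$. The traces supported on the class $\ip g$ thus
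correspond to the homology classes fixed by all the maps $\hat h$.
\end{prop}

\begin{proof}
Use an analytic metric and write $\ell(y,y')=\exp_y^{-1}y'$. Taylor's
formula gives $\ell(hy,hy')=B(y,y')\ell(y,y')$ with $B$ analytic and
$B(y,y)=dh_y$. The substitution
\[
 (x,y,\eta)\mapsto\big(hx,\,hy,\,{}^tB(y,g^{-1}x)^{-1}\eta\big)
\]
is defined near $C$ and preserves the phase \eqref{realphase}. Let $\hat h$
be its restriction to $x=y$. Write $\Phi=\Phi_b$ with $b$ supported close
to $C$. The substitution transforms $b\,dy\,d\eta$ into $b'\,dy\,d\eta$,
where $\Phi_{b'}=U_h\Phi U_h^{-1}$. At $x=y$ its Jacobian in $(y,\eta)$
equals the Jacobian of $\hat h$, both being $\det dh/\det B>0$. Hence
$r(b')=\hat h_*r(b)$, and the claim follows from Theorem \ref{main}(1).
\end{proof}

\section{Zeta functions and their poles}\label{section-zeta}

In this section $\gp$ acts by diffeomorphisms. We consider holomorphic
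families $P(z)$ of classical pseudodifferential operators of order $m-z$,
with $m\in\ZZ$. By \cite{Seeley}, an example is $D^{-z}A$, where $D$ is a
positive invertible elliptic operator of order one. We do not require $D$
to be invariant.

\begin{prop}\label{meromorphic}
Let $g$ be tame. Then $\Tr(P(z)U_g)$ extends meromorphically from
$\operatorname{Re}z>n+m$ to $\CC$. Its poles are rational numbers and have
order at most $n$.
\end{prop}

\begin{proof}
If $g$ is the identity map this is classical \cite{Guillemin,Wodzicki}.
Otherwise $M^g$ has measure zero, because $M$ is connected and $u$ is
isomorphic to an analytic section. Write $P(z)U_g$ with the phase
\eqref{realphase}. Up to an entire function, its trace is
\[
 \int\psi(x)\,k_z(x,u(x))\,dx,\qquad
 k_z(x,v)=(2\pi)^{-n}\int e^{i\ip{\eta,v}}a_z(x,\eta)\,d\eta .
\]
Here $\psi$ is a cutoff supported close to $M^g$, and $a_z$ is a
holomorphic family of classical symbols of order $m-z$. The remainder after
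$J$ terms of the expansion of $a_z$ contributes a function holomorphic for
$\operatorname{Re}z>n+m-J$. So we may assume that $a_z$ is a single term,
cut off near $\eta=0$ and otherwise homogeneous of degree $-n-w$, where
$w-z\in\ZZ$.

The homogeneous function extends to a homogeneous distribution, which is
meromorphic in $w$ with simple poles at $w=0,1,2,\dots$. Its Fourier
transform is homogeneous of degree $w$ and smooth away from the origin
\cite[\S3.2 and \S7.1]{Hormander}. Thus for $v\neq0$
\begin{equation}\label{kernel}
 k_z(x,v)=\gamma(w)\Big(|v|^w\,q\big(x,v/|v|,z\big)+e(x,v,z)\Big),
\end{equation}
where $\gamma(w)$ is Euler's gamma function at $-w$, and $q$ and $e$ are
smooth and entire in $z$. The term $e$ contributes only simple poles at
integers.

By resolution of singularities \cite{BM} there is a proper analytic
modification on which, locally, $u$ is a monomial $t^a$ times a nowhere
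vanishing section and the Jacobian is a monomial $t^b$ times a unit. On
each closed orthant $u/|u|$ is then smooth. So the integral of
$\psi\,|u|^wq(x,u/|u|,z)$ is a finite sum of terms
\[
 \int_{\RR_+^n}t_1^{a_1w+b_1}\cdots t_n^{a_nw+b_n}\,\phi(t,z)\,dt,
\]
with $\phi$ smooth, compactly supported in $t$, and entire in $z$.
Integration by parts continues these meromorphically, with poles of order
at most $n$ at negative rational values of $w$. None of these is a pole of
$\gamma(w)$, and the proposition follows.
\end{proof}

\begin{cor}\label{leading}
Let $g$ be tame, and let $k$ be the highest order of the pole at $z=0$ of
the functions $\Tr(D^{-z}AU_g)$, as $A$ varies. If $k\geq1$, then
\[
 \Res_g(AU_g)=\lim_{z\to0}z^k\Tr(D^{-z}AU_g)
\]
belongs to $T_g^{\gp_g}$, and so defines a trace on $\maA(M)\rtimes\gp$.
Neither $k$ nor $\Res_g$ depends on $D$.
\end{cor}

\begin{proof}
The limit vanishes for smoothing $A$. For any family $P(z)$, the family
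$D^zP(z)$ has constant order. Its Taylor expansion gives
\[
 P(z)=\sum_{j<n}z^jD^{-z}A_j+z^nP_1(z),\qquad A_0=P(0),
\]
where $P_1$ is again a holomorphic family of order $m-z$. By Proposition
\ref{meromorphic} the last term contributes no pole at $0$. Hence
$z^k\Tr(P(z)U_g)$ tends to $\Res_g(P(0)U_g)$. Taking $P(z)=D_1^{-z}A$ gives
the independence of $D$. Taking $P(z)=U_h^{-1}D^{-z}U_hA$ gives the
invariance under $h\in\gp_g$. Finally
$\Tr(D^{-z}[B,AU_g])=\Tr([D^{-z},B]AU_g)$, and the family $[D^{-z},B]A$
vanishes at $z=0$.
\end{proof}

The bound $n$ is attained, and tameness cannot be omitted.

\begin{example}\label{torus}
Let $M=(\RR/2\pi\ZZ)^n$ with $n\geq2$. For a smooth real function $\psi$ and
a small $\epsilon>0$, define $g$ by $g^{-1}x=x+\epsilon\psi(x)e_1$. Let $D$
be the square root of the flat Laplacian plus the projection onto the
constants, and take $A=D^{1-n}$. As in \eqref{kernel}, the convolution
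kernel of $D^{-z}A$ near $0$ is $c(z)|v|^{z-1}$ plus a smooth function.
Both terms are meromorphic in $z$ and regular at $z=0$, and $c(0)\neq0$.
If the zero set of $\psi$ has measure zero, it follows that
\[
 \Tr(D^{-z}AU_g)=c(z)\,\epsilon^{z-1}\int_M|\psi|^{z-1}dx+e(z),
\]
with $e$ meromorphic on $\CC$ and regular at $0$.

For $\psi=\sin x_1\cdots\sin x_n$ the map $g$ is analytic, and the integral
is $\big(\int_0^{2\pi}|\sin t|^{z-1}dt\big)^n$. This has a pole of order
exactly $n$ at $z=0$.

For $\psi=\exp(-1/\sin^2x_1)$ the integral is the Laplace transform of a
positive measure, and its abscissa of convergence is $1$. By Landau's
theorem $z=1$ is a singular point. It is not a pole, because the integral
stays bounded as $z$ decreases to $1$. So this zeta function has no
meromorphic continuation to $\CC$.
\end{example}

\section{Counting traces at fixed points}\label{section-count}

We first apply Theorem \ref{main} to clean fixed points. For $g$ of finite
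order this recovers the count of \cite{Dave,DaveHom}.

\begin{prop}\label{clean}
If $g$ is clean, then $\dim T_g$ is the number of components of $\Sigma$.
\end{prop}

\begin{proof}
Work near a component of $M^g$ of codimension $r$, in the model of Lemma
\ref{tame}. Then $\Sigma$ is the sphere bundle of $E^*$, of dimension
$2(n-r)-1$. Take for $\lambda$ the norm of the component of $\eta$ in
$E^*$. Then $N$ is a neighborhood of the zero section of the bundle
$\nu\oplus\nu^*$ over $\Sigma$, and $f$ is the pairing of $\nu$ with
$\nu^*$. The manifold $\Sigma$ is orientable, because $S^*M$ and
$\nu\oplus\nu^*$ are.

We may take for $V$ a small disc bundle in the complexification of
$\nu\oplus\nu^*$, over a tube around $\Sigma$. In a fibre, the set where
$f\in e^{i\alpha}\RR_+$ retracts onto a sphere of points
$(v,e^{i\alpha}\bar v)$. Hence, up to homotopy, $W$ is $\Sigma\times S^1$
and $W_1\to W$ is the sphere bundle of $\nu\otimes\CC$. The Thom
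isomorphism gives $H_{2n}(W,W_1)\simeq H_{2(n-r)}(\Sigma\times S^1)$. This
is the top homology of a closed orientable manifold.
\end{proof}

\begin{remark}
For a general smooth $g$ the space $T_g$ can be infinite dimensional. In
Example \ref{torus} take $\psi=\exp(-1/\sin^2x_1)\sin(1/\sin x_1)$. As a
function of $x_1$ it has infinitely many simple zeros. Each gives a clean
component of $M^g$ and a nonempty open and closed part of $\Sigma$. By
Remark \ref{pieces} and Proposition \ref{clean}, each contributes a nonzero
summand to $T_g$.
\end{remark}

At a degenerate fixed point the number of traces is no longer determined by
$\Sigma$.

\begin{prop}\label{monomial}
Suppose that, in some coordinates centered at a fixed point of $g$, the
components of $u$ generate the ideal $(x_1^{a_1},\dots,x_n^{a_n})$. Then the
summand of $T_g$ belonging to this point has dimension
\[
 \sum_k2^{\#\{j\,:\,k_j\neq0\}},
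\]
where $k$ runs over the nonzero integer vectors with $0\leq k_j<a_j$ and
$\sum_jk_j/a_j\in\ZZ$. For $n=2$ this number is $4(\gcd(a_1,a_2)-1)$.
\end{prop}

\begin{proof}
The monomials form a minimal system of generators of the ideal, so they
differ from $u$ by an invertible matrix. By Corollary \ref{invariance} we
may take $F=\sum x_j^{a_j}\eta_j$. Regard an element $\tau$ of the summand
as a functional on top degree forms. By Theorem \ref{main}(3), on forms of
bounded order it depends continuously on finitely many Taylor coefficients
at $x=0$. It is therefore determined by the functionals
\[
 c_\mu(\phi)=\tau\big(x^\mu\phi(\eta)\,dx\,d\eta\big)
\]
on formal symbols $\phi$. Each $c_\mu$ is a formal series of distributions
on $\RR^n\setminus0$, homogeneous of integer degrees. It is paired with
$\phi$ by integrating the part of degree $-n$ of the product over the unit
sphere. This pairing allows integration by parts. So the vanishing of
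$\tau$ on exact forms reads
\[
 \partial_jc_\mu=i\,c_{\mu+a_je_j},\qquad
 \mu_j\,c_{\mu-e_j}+ia_j\eta_j\,c_{\mu+(a_j-1)e_j}=0 .
\]
The first equations express every $c_\mu$ as a derivative of one with
$0\leq\mu_j<a_j$ for all $j$. For these $\mu$ the second equations become
\begin{equation}\label{euler}
 \Big(\eta_j\partial_j+\frac{\mu_j+1}{a_j}\Big)c_\mu=0
 \ \text{ for all }j,\qquad
 \eta_jc_\mu=0\ \text{ if }\mu_j=a_j-1 .
\end{equation}
The remaining equations follow from \eqref{euler} by differentiation. Thus
every $c_\mu$ is homogeneous of degree $-\sum(\mu_j+1)/a_j$, and it vanishes
unless this number is an integer. These degrees tend to $-\infty$ with
$|\mu|$, so only finitely many $c_\mu$ contribute on a form of given order.
Hence every system of solutions of \eqref{euler} of integer degrees defines
an element of the summand.

It remains to count the solutions. Let $k_j$ be the remainder of $\mu_j+1$
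modulo $a_j$, and put $J=\{j:k_j\neq0\}$. A solution is the product of the
Dirac masses $\delta(\eta_j)$, $j\notin J$, with a distribution $c'$ on
$\RR^J\setminus0$ that satisfies $(\eta_j\partial_j+k_j/a_j)c'=0$ for
$j\in J$. It is zero if $J$ is empty. Otherwise $c'$ is a constant multiple
of $\prod_{J}|\eta_j|^{-k_j/a_j}$ on each of the $2^{|J|}$ open orthants.
Every choice of these constants gives a locally integrable solution. No
nonzero solution is supported on the coordinate hyperplanes. Indeed, such a
solution is locally killed by some $\prod_J\eta_j^l$, whereas
\[
 \partial_j^l\eta_j^l=(\eta_j\partial_j+1)\cdots(\eta_j\partial_j+l)
\]
acts on it as a nonzero scalar. So there are exactly $2^{|J|}$ independent
solutions. For $n=2$ there are $\gcd(a_1,a_2)-1$ admissible vectors $k$,
and each has two nonzero entries.
\end{proof}

\begin{cor}
Let $n\geq2$ and let $\gp$ act by diffeomorphisms. Suppose that every fixed
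point of every $g\neq e$ has finite multiplicity and satisfies
$\dim\ker(1-dg)\leq1$. Then every trace on $\maA(M)\rtimes\gp$ is a
multiple of the Wodzicki residue of the coefficient of $e$.
\end{cor}

\begin{proof}
At such a fixed point, $n-1$ components of $u$ can be taken as coordinates.
The ideal of $u$ is then $(x_1^a,x_2,\dots,x_n)$ for some $a$, and the sum
in Proposition \ref{monomial} is empty. So $T_g=0$ for $g\neq e$, while
$\dim T_e=1$.
\end{proof}

\begin{cor}
For every $p\geq1$ there is an analytic diffeomorphism $g$ of the two-torus
with the following properties. It has exactly one fixed point, the set
$\Sigma$ is a circle, and the traces on $\maA(M)\rtimes\ZZ$ supported at
the generator $g$ form a space of dimension $8p-4$.
\end{cor}

\begin{proof}
For small $\epsilon>0$ put
\[
 g^{-1}(x_1,x_2)=\big(x_1+\epsilon(1-\cos x_1)^p,\
 x_2+\epsilon(1-\cos x_2)^p\big).
\]
The only fixed point is the origin, where $dg=1$ and the ideal of $u$ is
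$(x_1^{2p},x_2^{2p})$. Proposition \ref{monomial} gives
$\dim T_g=4(2p-1)$. The group generated by $g$ acts trivially on $T_g$,
because $(A-g(A))U_g=[A,U_g]$. Now apply Lemma \ref{classes}.
\end{proof}

The residue of Corollary \ref{leading} accounts for at most one of these
$8p-4$ dimensions. The periods of Theorem \ref{main} give all of them.

\begin{thebibliography}{99}

\bibitem{Atiyah} M. F. Atiyah, \emph{Resolution of singularities and
division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970),
145--150.

\bibitem{BG} I. N. Bernstein and S. I. Gelfand, \emph{Meromorphic property
of the functions $P^\lambda$}, Funct. Anal. Appl. \textbf{3} (1969),
68--69.

\bibitem{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization
in characteristic zero by blowing up the maximum strata of a local
invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{BP} J.-P. Brasselet and M. J. Pflaum, \emph{On the homology of
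algebras of Whitney functions over subanalytic sets}, Ann. of Math.
\textbf{167} (2008), 1--52.

\bibitem{Br-Gz} J.-L. Brylinski and E. Getzler, \emph{The homology of
algebras of pseudo-differential symbols and the noncommutative residue},
$K$-Theory \textbf{1} (1987), 385--403.

\bibitem{Dave} S. Dave, \emph{An equivariant noncommutative residue},
arXiv:math/0610371.

\bibitem{DaveHom} S. Dave, \emph{Equivariant homology for
pseudodifferential operators}, arXiv:1005.2282.

\bibitem{Grauert} H. Grauert, \emph{On Levi's problem and the imbedding of
real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem{Grothendieck} A. Grothendieck, \emph{On the de Rham cohomology of
algebraic varieties}, Publ. Math. IH\'ES \textbf{29} (1966), 95--103.

\bibitem{Guillemin} V. Guillemin, \emph{A new proof of Weyl's formula on
the asymptotic distribution of eigenvalues}, Adv. Math. \textbf{55}
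(1985), 131--160.

\bibitem{GuilleminFIO} V. Guillemin, \emph{Residue traces for certain
algebras of Fourier integral operators}, J. Funct. Anal. \textbf{115}
(1993), 391--417.

\bibitem{GS} S. Gunningham and P. Safronov, \emph{Deformation quantization
and perverse sheaves}, arXiv:2312.07595.

\bibitem{HartungScott} T. Hartung and S. Scott, \emph{A generalized
Kontsevich-Vishik trace for Fourier integral operators and the Laurent
expansion of $\zeta$-functions}, arXiv:1510.07324.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial
differential operators I--IV}, Springer, 1983--1985.

\bibitem{Kashiwara} M. Kashiwara, \emph{The Riemann-Hilbert problem for
holonomic systems}, Publ. RIMS \textbf{20} (1984), 319--365.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Moderate and formal
cohomology associated with constructible sheaves}, M\'em. Soc. Math. France
\textbf{64} (1996).

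\bibitem{LSV} A. Laptev, Yu. Safarov and D. Vassiliev, \emph{On global
representation of Lagrangian distributions and solutions of hyperbolic
equations}, Comm. Pure Appl. Math. \textbf{47} (1994), 1411--1456.

\bibitem{Lojasiewicz} S. \L ojasiewicz, \emph{Triangulation of
semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964),
449--474.

\bibitem{Ideals} B. Malgrange, \emph{Ideals of differentiable functions},
Oxford University Press, 1966.

\bibitem{Malgrange} B. Malgrange, \emph{Int\'egrales asymptotiques et
monodromie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 405--430.

\bibitem{Perrot} D. Perrot, \emph{Local index theory for certain Fourier
integral operators on Lie groupoids}, arXiv:1401.0225.

\bibitem{Pham} F. Pham, \emph{Vanishing homologies and the $n$ variable
saddlepoint method}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983),
319--333.

\bibitem{SabbahSaito} C. Sabbah and M. Saito, \emph{Kontsevich's conjecture
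on an algebraic formula for vanishing cycles of local systems}, Algebr.
Geom. \textbf{1} (2014), 107--130.

\bibitem{SavinSchrohe} A. Savin and E. Schrohe, \emph{Trace expansions and
equivariant traces on an algebra of Fourier integral operators on
$\RR^n$}, arXiv:2204.05363.

\bibitem{Seeley} R. T. Seeley, \emph{Complex powers of an elliptic
operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem{Wodzicki} M. Wodzicki, \emph{Noncommutative residue. I.
Fundamentals}, Lecture Notes in Math. \textbf{1289}, Springer, 1987,
320--399.

\end{thebibliography}

\end{document}
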